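\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title{Optimal Correct--Decoding Exponents of the\\ Wiretap Channel Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Merhav found the exact exponent of the wiretapper's probability of correct decoding for Wyner's random coding scheme. We study the largest exponent attainable by \emph{any} code that is reliable for the legitimate user. For finite alphabets, we prove a single--letter converse and a single--letter achievability bound based on layered codes. They coincide at all rates for binary symmetric channels and their products, for erasure channels, and whenever the main channel is deterministic. Wyner's scheme turns out to be suboptimal in general, even for degraded channels. Under a regularity condition, we determine exactly when it is optimal among decodable codebooks of a given composition. We also give a multi--letter formula that holds for all finite--alphabet channels, and show that it cannot be truncated at any finite length. Finally, we determine the optimal exponent at all rates for every Gaussian vector wiretap channel, degraded or not.

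\medskip\noindent
{\bf Index Terms:} Wiretap channel, correct--decoding exponent, converse, superposition coding, maximal leakage, MIMO channel.
\end{abstract}

\section{Introduction}

In Wyner's wiretap channel \cite{Wyner}, a message must reach a legitimate receiver while being concealed from a wiretapper who observes a noisier output. Wyner's code is a large random codebook, decodable by the legitimate receiver and divided into sub--codes, one for each message. This code is optimal when secrecy is measured by equivocation. Csisz\'ar and K\"orner \cite{CK78} solved the equivocation problem without degradedness, by adding a cloud center and a prefix channel. The Gaussian secrecy capacity was found in \cite{LH} for the scalar channel and in \cite{KW,LS,OH} for the vector channel.

A different measure of secrecy, proposed for cipher systems in \cite{Me03}, is the exponent of the probability $P_c$ that the wiretapper decodes the message correctly. For $M$ equiprobable messages, $\ln(MP_c)$ is the maximal leakage of Issa, Wagner and Kamath \cite{IWK}. Merhav \cite{Me14} derived the exact exponent of the ensemble average of $P_c$ for Wyner's scheme over finite alphabets, and outlined its Gaussian counterpart. Earlier, Chan \cite{Chan} had obtained achievable exponents for a construction of the Csisz\'ar--K\"orner type, allowing the wiretapper a list of guesses, and had left their tightness open. These two papers are the closest to ours. Later work includes the exact ensemble exponents of the leaked mutual information \cite{BTM} and secrecy measured by the R\'enyi divergence from a target output distribution \cite{YT}. We are not aware of a previous determination of the best exponent of $P_c$ over all codes, even for a pair of noisy binary symmetric channels (BSCs) or scalar Gaussian channels.

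This paper addresses that optimization. The exponent is governed by atypical behavior of the wiretap channel, so the code faces a whole family of test channels, each carrying a divergence penalty. These test channels need not be degraded even if the true one is. A code with several layers can exploit this, because it forces the atypical channel to be good enough for every layer at once. Superposition is used for a related purpose in \cite{CE}, where there are two actual wiretappers.

Theorem 1 gives a converse and a layered achievability bound, which match in several families of channels. Theorem 2 characterizes when the exponent of \cite{Me14} can be improved by a better codebook. Theorem 3 gives a general multi--letter formula and shows that its regularization is necessary. Theorem 4 solves the Gaussian vector problem completely. We do not obtain a single--letter formula for \emph{all} finite--alphabet channels, and that question remains open.

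Section 2 sets up the notation and the problem. Section 3 states and illustrates the finite--alphabet results, and Section 4 proves them. Section 5 treats the Gaussian channel.

\section{Notation Conventions, Preliminaries and Problem Formulation}

\subsection{Notation Conventions}

Random variables are written in capitals, their values in lower case, and blocks of length $n$ in bold face. Logarithms are natural and $[t]_+=\max\{t,0\}$. The binary entropy and divergence functions are $h(\cdot)$ and $d(\cdot\|\cdot)$. We use the method of types as in \cite{CK81}.

The main channel is $P_{Y|X}$, its capacity is $C$, and the wiretap channel is $P_{Z|X}$. Both are memoryless, with finite alphabets until Section 5. Degradedness is not assumed. Given a distribution $P_{UX}$ on a finite set, a \emph{test channel} is a channel $Q=Q_{Z|UX}$ that vanishes wherever $P_{Z|X}$ does. Its cost is
\[
D(Q)=\sum_{u,x,z}P_{UX}(u,x)Q(z|u,x)\ln\frac{Q(z|u,x)}{P_{Z|X}(z|x)}.
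\]
We write $Q_{Z|X}$ if there is no dependence on $u$. The subscript $Q$ on an information measure means that $Z$ is generated by $Q$. The output $Y$ is always generated from $X$ by $P_{Y|X}$. Test channels form a compact convex set, and all these quantities are jointly continuous in $(P_{UX},Q)$.

A channel $Q_{Z|X}$ is \emph{more capable} than $P_{Y|X}$ if $I_Q(X;Z)\ge I(X;Y)$ for every input distribution.

\subsection{Preliminaries and Problem Formulation}

A code consists of a stochastic encoder, which maps a message $W$, uniform on $M$ values, to an input $\bX$, and disjoint decoding sets $\{\calD_w\}$ for $\bY$. Its average error probability is $P_e$. The best decoder of the wiretapper succeeds with probability
\[
P_c=\sum_{\bz}\max_w\Pr\{W=w,\bZ=\bz\}.
\]
For $0<R<C$, the \emph{optimal correct--decoding exponent} is
\[
E^*(R)=\sup\,\liminf_{n\to\infty}\Big[-\frac{\ln P_c}{n}\Big],
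\]
where the supremum is over all sequences of codes with $M=\lceil e^{nR}\rceil$ and $P_e\to0$. Blind guessing gives $E^*(R)\le R$, and equality is called full secrecy.

Consider Wyner's ensemble with composition $P_X$, total rate $R_1$ and sub--code rate $R_2=R_1-R$. Theorem 1 of \cite{Me14} gives its exponent as the least of three terms. They are the minima of $D(Q)+\min\{R,[R_1-I_Q(X;Z)]_+\}$ over three ranges of $I_Q(X;Z)$. Since $\min_Q D(Q)=0$, that theorem can be written as
\begin{equation}\label{merhav}
E(R_1,R_2)=\min\Big\{R,\ \min_{Q_{Z|X}}\big(D(Q)+[R_1-I_Q(X;Z)]_+\big)\Big\}.
\end{equation}
The inner minimum is the Dueck--K\"orner exponent \cite{DK} for composition $P_X$. Applied to the main channel, (\ref{merhav}) shows that reliability requires $R_1\le I(X;Y)$. The best exponent of this ensemble is therefore
\begin{equation}\label{F}
E_{\rm W}(R)=\min\Big\{R,\max_{P_X:\,I(X;Y)\ge R}F(P_X)\Big\},\qquad
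F(P_X)=\min_{Q_{Z|X}}\big\{D(Q)+[I(X;Y)-I_Q(X;Z)]_+\big\}.
\end{equation}
We will use the identity
\begin{equation}\label{convex}
D(Q)-\rho I_Q(X;Z)=-(1-\rho)H_Q(Z|X)-\rho H_Q(Z)-\bE_Q\ln P_{Z|X}(Z|X).
\end{equation}
It shows that the left side is convex in $Q_{Z|X}$ for $0\le\rho\le1$, and strictly convex if $\rho<1$ and $P_X$ is positive. In particular, the objective defining $F(P_X)$ is convex.

\section{The Optimal Correct--Decoding Exponent of the Wiretapper}

A \emph{chain} is a distribution $P_{UX}$ together with variables $T_0,T_1,\ldots,T_m$, where $T_0$ is constant, $T_m=U$, and each $T_{j-1}$ is a function of $T_j$. Define
\begin{align}
E_L(R)&=\sup_{\text{chains}:\ I(U;Y)>R}\ \min_{Q_{Z|UX}}
\Big\{D(Q)+\max_{0\le j\le m}\big[I(U;Y|T_j)-I_Q(U;Z|T_j)\big]\Big\},\label{EL}\\
E_U(R)&=\sup_{P_X:\ I(X;Y)\ge R}\ \inf_{Q_{Z|X}}
\Big\{D(Q)+\sup_{U,T:\ I(U;Y)\ge R}\big[I(U;Y|T)-I_Q(U;Z|T)\big]\Big\}.\label{EU}
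\end{align}
The inner supremum in (\ref{EU}) is over all $P_{U|X}$ and all functions $T$ of $U$. The theorems of this section are proved in Section 4.

\begin{theorem}
For every finite--alphabet wiretap channel and every $0<R<C$,
\[
\min\{R,E_L(R)\}\le E^*(R)\le\min\{R,E_U(R)\}.
\]
The upper bound also holds for $\limsup(-\frac1n\ln P_c)$, and under the weaker requirement $\limsup P_e<1$.
\end{theorem}

The term $j=m$ in (\ref{EL}) is zero, so the choice $m=1$, $U=X$ recovers $F(P_X)$. Each further layer adds a term to the maximum at no cost in rate. If $R<E_L(R)$, the proof gives codes with $MP_c\to1$, so the maximal leakage vanishes even without normalization.

\medskip\noindent
{\it Example 1 (BSCs and erasure channels).} Let the main and wiretap channels be products of BSCs with crossover probabilities $p_i<1/2$ and $q_i\le1/2$, respectively. Then for all $0<R<C$,
\begin{equation}\label{bsc}
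E^*(R)=\min\Big\{R,\sum_{i:\,p_i<q_i}d(p_i\|q_i)\Big\}.
\end{equation}
For the converse, let $Q$ be the product of BSCs with crossover probabilities $\min\{p_i,q_i\}$. Its cost is the sum in (\ref{bsc}) for every $P_X$. The main channel is a degraded version of $Q$, so the bracket in (\ref{EU}) is at most zero.

For achievability, first take one component with $p<q$ and uniform input. By convexity and symmetry, the minimizer in (\ref{F}) can be taken to be a BSC. Hence
\[
F=\min_\epsilon\big\{d(\epsilon\|q)+[h(\epsilon)-h(p)]_+\big\}=d(p\|q),
\]
because $d(\epsilon\|q)$ decreases on $[0,p]$ and $d(\epsilon\|q)+h(\epsilon)$ is non--decreasing in $\epsilon$. Now use independent codes on the components, each at a rate close to its capacity. Their values of $P_c$ multiply, and Lemma 1 below reduces the total rate to $R$.

Thus, for a single BSC pair, Wyner's scheme is optimal, and full secrecy is possible exactly up to the rate $d(p\|q)$. For $p=0.05$ and $q=0.2$ this is $0.094$ nats, whereas the ordinary secrecy capacity is $0.302$ nats.

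Similarly, for erasure channels with erasure probabilities $e_Y<e_Z$,
\[
E^*(R)=\min\Big\{R,\ \min_\epsilon\big(d(\epsilon\|e_Z)+[\epsilon-e_Y]_+\ln|\calX|\big)\Big\}.
\]
Here the symmetric test channels are erasure channels. For erasure probability $\epsilon$, the bracket in (\ref{EU}) equals $(\epsilon-e_Y)I(U;X|T)$, so the converse matches $F$ at the uniform input. $\Box$

\medskip\noindent
{\it Example 2 (deterministic main channel).} If $Y$ is a function of $X$, then for an arbitrary wiretap channel,
\[
E^*(R)=\min\Big\{R,\ \max_{P_X:\,H(Y)\ge R}\ \min_{Q_{Z|X}}\big[D(Q)+H_Q(Y|Z)\big]\Big\}.
\]
The bracket in (\ref{EU}) is at most $I_Q(U;Y|Z,T)\le H_Q(Y|Z)$. In (\ref{EL}), take $m=1$ and $U=Y$. The constraint $H(Y)>R$ may be replaced by $H(Y)\ge R$ by continuity, since $H(Y)$ is concave and $R<C$. $\Box$

\medskip
We next ask when the random codebook of \cite{Me14} is the best codebook of its composition. Call a sequence of codes \emph{decodable with composition $P_X$} if all transmitted words have a common type that tends to $P_X$, and the legitimate receiver can recover both $W$ and $\bX$ with vanishing error probability. Wyner's codes are of this kind.

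\begin{theorem}
Let $P_X$ be positive, and suppose that
\begin{equation}\label{reg}
I(X;Z)<I(X;Y)<I_{Q^*}(X;Z)
\end{equation}
for every minimizer $Q^*$ of $D(Q)-I_Q(X;Z)$. Then $F(P_X)<I(X;Y)$, and the minimizer $Q^\circ$ defining $F(P_X)$ is unique. For $F(P_X)<R<I(X;Y)$, the largest exponent of decodable codes with rate $R$ and composition $P_X$ equals $F(P_X)$ if and only if $Q^\circ$ is more capable than $P_{Y|X}$. If it is not, two layers give a strictly larger exponent.
\end{theorem}

\noindent
{\it Example 3.} Let the main channel be a binary erasure channel with erasure probability $e_Y$, and let the wiretap channel be a BSC with $0<e_Y\le2q<1$. This pair is degraded. Take $P_X$ uniform. By (\ref{convex}), $Q^*$ is the noiseless channel, so (\ref{reg}) holds. The unique minimizer $Q^\circ$ is a BSC by symmetry. It is noisy, since the proof of Theorem 2 shows that $I_{Q^\circ}(X;Z)=I(X;Y)$.

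For an input with $\Pr\{X=1\}=\theta\to0$, the mutual information is of order $\theta\ln(1/\theta)$ over the erasure channel, but only $O(\theta)$ over $Q^\circ$. Thus $Q^\circ$ is not more capable. Since $E_{\rm W}(R)\to F(P_X)$ as $R\uparrow C$, we get $E^*(R)>E_{\rm W}(R)$ for all $R$ close to $C$. $\Box$

\medskip
One might hope that the two auxiliary variables of Csisz\'ar and K\"orner suffice, as they do for equivocation. The corresponding expression for $k$ channel uses is
\[
E^{(k)}(R)=\frac1k\sup\ \min_{Q_{Z^k|UX^k}}\Big\{D(Q)+\big[I(U;Y^k|T)-I_Q(U;Z^k|T)\big]_+\Big\},
\]
where the supremum is over all $P_{UX^k}$ with $I(U;Y^k)>kR$ and all functions $T$ of $U$. This expression is correct in the limit, but in general only in the limit.

\begin{theorem}
(a) For every finite--alphabet wiretap channel and every $0<R<C$,
\[
E^*(R)=\min\Big\{R,\ \sup_kE^{(k)}(R)\Big\}.
\]
(b) Let $X$ consist of two bits, and let $0<p<q<1/2$. The legitimate receiver observes the first bit without noise and the second through a BSC$(p)$. The wiretapper observes only the second bit, through a BSC$(q)$. For this degraded channel and $\ln2+d(p\|q)\le R<C$,
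\[
E^{(k)}(R)<E^*(R)=\ln2+d(p\|q)\qquad\text{for every }k\ge1.
\]
\end{theorem}

\section{Proofs of Theorems 1--3}

\subsection{Two Lemmas}

The first lemma separates the division into sub--codes from the design of the codebook. It extends the lower bound in (\ref{merhav}) to arbitrary codes. It also holds for continuous outputs, with densities in place of probabilities.

\begin{lemma}
Suppose that a code with $N$ messages has parameters $P_e$ and $P_c$. For every $M\le N$ and $0<\theta\le1$, there is a code with $M$ messages, using only input words of the given code, such that
\[
P_e'\le2P_e,\qquad P_c'\le\frac{1+\theta}{M}+\frac{2\ln M}{\theta}P_c.
\]
\end{lemma}

\noindent{\it Proof.}
Keep $M\lfloor N/M\rfloor\ge N/2$ of the messages. This at most doubles $P_e$ and $P_c$. Arrange them in an array with $M$ columns, and apply an independent, uniformly random cyclic shift to each row. The new message is the column, and the encoder selects the row uniformly. The bound on $P_e'$ follows.

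Let $p(i,\bz)$ be the joint distribution of the retained message and the wiretapper's output. Fix $\bz$ with $a=\max_ip(i,\bz)>0$, and let $S_w$ be the sum of $p(i,\bz)$ over column $w$. This is a sum of independent variables in $[0,a]$, with mean $p(\bz)/M$. Hence
\[
\bE e^{\theta S_w/a}\le\exp\Big\{\frac{(e^\theta-1)p(\bz)}{aM}\Big\}.
\]
By Jensen's inequality and $e^\theta-1\le\theta+\theta^2$,
\[
\bE\max_wS_w\le\frac a\theta\ln\sum_w\bE e^{\theta S_w/a}\le\frac{a\ln M}{\theta}+\frac{(1+\theta)p(\bz)}M.
\]
Sum over $\bz$ and choose shifts that do at least as well as the average. $\Box$

\begin{lemma}
Let $P$ be the distribution of $(W,\bX,\bZ)$ induced by a code. Every distribution $Q\ll P$ satisfies
\[
-\ln P_c\le D(Q\|P)+H_Q(W|\bZ).
\]
\end{lemma}

\noindent{\it Proof.}
By data processing, the right side is at least
\[
\bE_Q\ln\frac{Q(\bZ)}{P(W,\bZ)}\ge\bE_Q\ln\frac{Q(\bZ)}{\max_wP(w,\bZ)}\ge-\ln P_c,
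\]
where the last step is Jensen's inequality. $\Box$

\subsection{The Direct Part of Theorem 1}

Fix a chain and $\eta>0$ with $I(U;Y)-m\eta>R$. Choose joint types $P^{(n)}_{UX}\to P_{UX}$. Construct a tree of depth $m$ in which every node at level $j-1$ has
\[
N_j=\big\lceil\exp\{n[I(T_j;Y|T_{j-1})-\eta]\}\big\rceil
\]
children. Each child carries a $T_j$--word, drawn independently and uniformly from the conditional type class given the word of its parent. For now, the message is a leaf. To send a leaf with word $\bu$, the encoder draws $\bx$ uniformly from the conditional type class given $\bu$. There are $N=N_1\cdots N_m\ge e^{nR}$ leaves.

The legitimate receiver descends the tree, selecting at each step the unique child that is jointly typical with $\by$. The true words are typical with probability tending to one. Given the true parent, the word of a wrong child is independent of $\by$. For a small enough typicality tolerance and large $n$, it is typical with probability at most $\exp\{-n[I(T_j;Y|T_{j-1})-\eta/2]\}$. Thus some sequence of trees has $P_e\to0$.

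The following bound on $P_c$ holds for every tree. Fix disjoint decision regions for the wiretapper, a conditional type $Q$ of $\bz$ given $(\bu,\bx)$, and a level $j$. Given the leaf, this type occurs with probability at most $e^{-nD(Q)}$. When it occurs, $\bz$ is uniform on its conditional type class given $\bu$, by invariance under the permutations that fix $\bu$. So the probability of this type together with any particular $\bz$ is at most
\[
\exp\{-n[D(Q)+H_Q(Z|U)]+O(\ln n)\}.
\]
For all the leaves below one node of level $j$, these outputs lie in a single conditional type class given the word of that node. Its size is at most $e^{nH_Q(Z|T_j)}$, and each of its elements is decoded to at most one leaf. Consequently,
\begin{align*}
\Pr\{\text{correct decoding, type }Q\}
&\le\frac{\exp\{-n[D(Q)-I_Q(U;Z|T_j)]+O(\ln n)\}}{N_{j+1}\cdots N_m}\\
&\le\exp\{-n[D(Q)+I(U;Y|T_j)-I_Q(U;Z|T_j)-m\eta]+o(n)\}.
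\end{align*}
In the last line, uniform continuity lets us replace $P^{(n)}_{UX}$ by $P_{UX}$. Choose the best $j$ for each $Q$ and sum over the polynomially many types. Then apply Lemma 1 with $M=\lceil e^{nR}\rceil$ and $\theta=1/n$, and let $\eta\to0$. This proves the lower bound. It also gives $MP_c\to1$ when $R<E_L(R)$. $\Box$

\subsection{The Converse Part of Theorem 1}

We combine a change of measure, in the spirit of \cite{DK,TW}, with the identity of \cite[Section V]{CK78}. The latter states that if $\bY$ and $\bZ$ are outputs of memoryless channels driven by $\bX$, and $W-\bX-(\bY,\bZ)$ is a Markov chain, then
\begin{equation}\label{ck}
I(W;\bY)-I(W;\bZ)=n[I(U;Y|T)-I(U;Z|T)].
\end{equation}
Here $J$ is an independent uniform time index, $T=(J,Y^{J-1},Z_{J+1}^n)$, $U=(W,T)$, and $(X,Y,Z)=(X_J,Y_J,Z_J)$. The chain rule also gives $I(W;\bY)\le nI(U;Y)$.

Suppose that $P_e\le1-2\gamma$ with $\gamma>0$. Call $(w,\bx)$ \emph{good} if $P_{Y|X}^n(\calD_w|\bx)\ge\gamma$. Good pairs have probability at least $\gamma$. So for some type $P^{(n)}_X$, the good pairs of that type have probability at least $\kappa_n=\gamma(n+1)^{-|\calX|}$. Pass to a subsequence along which $-\frac1n\ln P_c$ tends to its upper limit and $P^{(n)}_X$ tends to some $P_X$.

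Fix any test channel $Q_{Z|X}$. Define a new distribution by conditioning $(W,\bX)$ on being a good pair of type $P^{(n)}_X$, and then generating $\bY$ and $\bZ$ independently through $P_{Y|X}^n$ and $Q_{Z|X}^n$. The information measures below refer to this distribution. Conditioning increases probabilities by a factor of at most $1/\kappa_n$. Together with Lemma 2, this gives
\begin{equation}\label{tilt}
H(W)\ge nR-o(n),\qquad -\ln P_c\le nD(Q)+H_Q(W|\bZ)+o(n).
\end{equation}

By the blowing--up lemma \cite{CK81}, if a set has product probability at least $\gamma$, then its Hamming neighborhood of radius $n^{2/3}$ has probability $1-o(1)$, uniformly in the set and the product distribution. Thus, with probability $1-o(1)$, the set $\calD_W$ meets the ball of that radius around $\bY$. The ball has $e^{o(n)}$ elements, so it meets at most $e^{o(n)}$ decoding sets. Fano's inequality for lists yields $H(W|\bY)=o(n)$. Hence (\ref{ck}) and (\ref{tilt}) imply
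\[
-\frac{\ln P_c}n\le D(Q)+I(U;Y|T)-I_Q(U;Z|T)+o(1),\qquad I(U;Y)\ge R-o(1).
\]
By the support lemma \cite{CK81}, the alphabets of $T$ and $U$ can be bounded in terms of $|\calX|$ while preserving the distribution of $X$ and these information quantities. Take a convergent subsequence of the distributions of $(T,U,X)$. The limit has marginal $P_X$ and satisfies $I(X;Y)\ge I(U;Y)\ge R$. Since $P_X$ was selected before $Q$, we may take the infimum over $Q$, which gives the bound $E_U(R)$. $\Box$

\subsection{Proof of Theorem 2}

Write $F=F(P_X)=\min_Q\max_{0\le\rho\le1}L(\rho,Q)$, where
\[
L(\rho,Q)=D(Q)+\rho[I(X;Y)-I_Q(X;Z)].
\]
By (\ref{convex}) and the minimax theorem, there is a $\rho^\circ$ that forms a saddle point with every minimizer $Q^\circ$. If $\rho^\circ=0$, then $Q^\circ=P_{Z|X}$ and $I(X;Y)\le I(X;Z)$. If $\rho^\circ=1$, then $Q^\circ$ minimizes $D(Q)-I_Q(X;Z)$ and $I_{Q^\circ}(X;Z)\le I(X;Y)$. Both contradict (\ref{reg}). Therefore $0<\rho^\circ<1$, the channel $Q^\circ$ is the unique minimizer of $L(\rho^\circ,\cdot)$, and
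\[
I_{Q^\circ}(X;Z)=I(X;Y),\qquad F=D(Q^\circ).
\]
If $I(X;Z)$ were zero, then $P_{Z|X}$ would minimize $D(Q)-I_Q(X;Z)$, contradicting (\ref{reg}). So $F\le I(X;Y)-I(X;Z)<I(X;Y)$.

Suppose that $Q^\circ$ is more capable than $P_{Y|X}$. For decodable codes, Fano's inequality gives $H(\bX|\bY)=o(n)$ and $H(W|\bX)\le H(W|\bY)=o(n)$. Applying (\ref{ck}) with $\bX$ in place of $W$,
\[
H_{Q^\circ}(\bX|\bZ)-H(\bX|\bY)=n[I(X;Y|T)-I_{Q^\circ}(X;Z|T)]\le0.
\]
Thus $H_{Q^\circ}(W|\bZ)=o(n)$, and Lemma 2 bounds the exponent by $D(Q^\circ)=F$. The one--layer codes approach this value.

Suppose instead that some input distribution $P'$ gives $I(X;Y)>I_{Q^\circ}(X;Z)$. Write $P_X$ as a mixture of $P'$, with positive weight, and point masses. Let $T$ label the mixture component. Then
\begin{equation}\label{gain}
I(X;Y|T)-I_{Q^\circ}(X;Z|T)>0.
\end{equation}
Use the chain $T_1=T$, $U=(T,X)$. The resulting codes are decodable with composition $P_X$, and $I(U;Y)=I(X;Y)$. For a test channel $Q_{Z|TX}$, let $\bar Q_{Z|X}$ be its average over $P_{T|X}$. Weighting the terms $j=0$ and $j=2$ by $\rho^\circ$ and $1-\rho^\circ$ shows that the objective in (\ref{EL}) is at least
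\[
D(Q)+\rho^\circ[I(X;Y)-I_Q(T,X;Z)]=L(\rho^\circ,\bar Q)+(1-\rho^\circ)I_Q(T;Z|X).
\]
This exceeds $F$ unless $Q=Q^\circ$ on the support of $P_{TX}$. In that remaining case, the term $j=1$ makes the objective exceed $F$, by (\ref{gain}). The minimum over $Q$ is attained, so it too exceeds $F$. $\Box$

\subsection{Proof of Theorem 3}

(a) For achievability, apply the construction of Subsection 4.2 to the $k$--th extension of the channel, with $T_1=T$ and $T_2=U$. Other block lengths are handled by padding with fewer than $k$ fixed letters before using Lemma 1.

Conversely, take reliable codes of rate $R$ with exponent $E$. Append to each an independent message, sent by a reliable code of length $\lceil\eta n\rceil$ and rate $R'\in(R,C)$. Let $U$ be the pair of messages, $k$ the total length, and $T$ a constant. Then $H(U|Y^k)=o(n)$, and $I(U;Y^k)>kR$ for large $n$. The probability of guessing $U$ is at most the original $P_c$. By Lemma 2, every test channel satisfies
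\[
D(Q)+I(U;Y^k)-I_Q(U;Z^k)=D(Q)+H_Q(U|Z^k)-o(n)\ge nE-o(n).
\]
Hence $\sup_kE^{(k)}(R)\ge E/(1+\eta)$ for every $\eta>0$.

(b) The value of $E^*(R)$ follows from (\ref{bsc}) with $(p_1,q_1)=(0,1/2)$. Fix $k$. Let $A$ be the block of second input bits, and $B$ the corresponding block at the legitimate receiver. Let $b(z|a)$ and $c(z|a)$ be the $k$--fold BSCs with parameters $p$ and $q$. Since $I_Q(U;Z^k|T)\le k\ln2$,
\[
[I(U;Y^k|T)-I_Q(U;Z^k|T)]_+\le k\ln2+I(U;B|T)-I_Q(U;Z^k|T).
\]
Let $\pi$ and $\mu$ be the conditional distributions of $A$ given $T$ and given $U$. Write $\pi b$ and $\mu b$ for their output distributions through $b$, and put $r(z)=\mu b(z)/\pi b(z)$. Then
\[
I(U;B|T)=\bE\sum_zb(z|A)\ln r(z),\qquad I_Q(U;Z^k|T)\ge\bE_Q\ln r(Z^k).
\]
The inequality holds because $P(u|t)r(z)$ is a conditional distribution of $u$ given $(t,z)$. Choose $Q(z|u,x^k)$ proportional to $c(z|a)r(z)$. The objective in the definition of $E^{(k)}$ is then at most $k[\ln2+d(p\|q)]-\bE g(\pi,\mu)$, where
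\[
g(\pi,\mu)=\sum_a\mu(a)\Big[\ln\sum_zb(z|a)\ell_a(z)-\sum_zb(z|a)\ln\ell_a(z)\Big],\qquad
\ell_a(z)=\frac{c(z|a)r(z)}{b(z|a)}.
\]
The function $g$ is continuous, and it is non--negative by Jensen's inequality. Given $T$, the mean of $\mu$ is $\pi$. It therefore suffices to show that $\bE g(\bE\mu,\mu)$ is bounded away from zero over all distributions of $\mu$ on the simplex. By weak compactness, its infimum is attained.

Suppose that this infimum is zero, and put $\pi=\bE\mu$. Then for almost every $\mu$, the function $\ell_a$ is constant for each $a$ in the support of $\mu$. The ratio $c(z|a)/b(z|a)$ has its unique minimum at $z=a$, so these ratios are not proportional for different $a$. Hence $\mu$ is a point mass at some $a$, and constancy of $\ell_a$ gives $c(\cdot|a)=\pi b$. Since $q<1/2$, at most one $a$ satisfies this equation. So $\pi$ is the same point mass, and $c(\cdot|a)=b(\cdot|a)$, contradicting $p<q$. $\Box$

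\section{The Optimal Exponent for the Gaussian Channel}

Consider the channels
\[
Y=G_YX+N_Y,\qquad Z=G_ZX+N_Z,
\]
where $X$, $Y$, $Z$ are real vectors of dimensions $m$, $m_Y$, $m_Z$, the gain matrices are arbitrary, and the noise vectors are standard Gaussian. Blocks are matrices with $n$ columns. Every transmitted block must satisfy $\bx\bx^T/n\in\calS$. Here $\calS$ is a compact convex set of positive semidefinite matrices such that $0\preceq S'\preceq S\in\calS$ implies $S'\in\calS$. This covers total power, per--antenna power and covariance constraints. Define
\begin{align}
C(S)&=\tfrac12\ln\det(I+G_YSG_Y^T),\qquad C=\max_{S\in\calS}C(S),\nonumber\\
\delta(S)&=\frac12\sup_{\Omega\succ0}\left\{\ln\frac{\det(I+SG_Y^TG_Y+SG_Z^T\Omega^{-1}G_Z)}{\det(I+SG_Z^T\Omega^{-1}G_Z)}-\tr\Omega\right\},\label{delta}
\end{align}
where $\Omega$ is of size $m_Z\times m_Z$.

\begin{theorem}
For every Gaussian vector wiretap channel and every $0<R<C$,
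\[
E^*(R)=\min\Big\{R,\ \max_{S\in\calS:\ C(S)\ge R}\delta(S)\Big\}.
\]
This value is approached by a superposition of $m$ scalar Gaussian codebooks. The converse holds whenever $\limsup P_e<1$.
\end{theorem}

For the scalar channel with signal--to--noise ratios $a^2>b^2>0$ at the legitimate receiver and the wiretapper, the theorem reads
\[
E^*(R)=\min\Big\{R,\ \frac12\ln\Big(1+\frac{a^2\omega}{b^2+\omega}\Big)-\frac\omega2\Big\},
\]
where $\omega$ is the positive root of $(b^2+\omega)(b^2+(1+a^2)\omega)=a^2b^2$. One layer suffices in this case, so Wyner's scheme is optimal.

For the vector channel, successive decoding after a joint triangularization is known to achieve the ordinary secrecy capacity \cite{KKK}. Our code has a similar form, but one ordered basis must now work against all test channels simultaneously. Lemma 4 supplies this basis.

\subsection{A Dual Representation}

Write $A=G_YS^{1/2}$ and $B=G_ZS^{1/2}$. For an $m_Y\times m_Z$ matrix $K$ and $\Sigma\succ0$, let
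\[
\Delta(S;K,\Sigma)=\tfrac12\Big\{\tr\big[\Sigma^{-1}\big(I+(A-KB)(A-KB)^T\big)\big]+\ln\det\Sigma-m_Y\Big\}.
\]
This is the divergence of $\calN(G_Yx,I)$ from $\calN(KG_Zx,\Sigma)$, averaged over inputs with second moment matrix $S$. It is non--negative and affine in $S$.

\begin{lemma}
$\delta(S)=\inf\{\Delta(S;K,\Sigma):\ \Sigma\succ0,\ \Sigma\succeq KK^T\}$. In particular, $\delta$ is non--negative, concave and upper semicontinuous.
\end{lemma}

\noindent{\it Proof.}
Use the variables $\Lambda=\Sigma^{-1}$ and $L=\Lambda K$. The constraint becomes $L^T\Lambda^{-1}L\preceq I$, and
\[
2\Delta=\tr\Lambda+\tr[(\Lambda A-LB)^T\Lambda^{-1}(\Lambda A-LB)]-\ln\det\Lambda-m_Y.
\]
The map $(\Lambda,L)\mapsto L^T\Lambda^{-1}L$ is matrix convex, and $L=0$ is strictly feasible. So Lagrange duality holds \cite[Section 5.9]{BV}. Add $\tr[\Omega(K^T\Lambda K-I)]$ to $2\Delta$, where $\Omega\succeq0$, and minimize over $\Lambda$ for fixed $K$. The dual function is
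\[
\inf_K\ln\det\big(I+(A-KB)(A-KB)^T+K\Omega K^T\big)-\tr\Omega.
\]
It is finite and concave, so its supremum may be taken over $\Omega\succ0$. The matrix inside the determinant is the error covariance in estimating $A\xi+N_Y$ by $K(B\xi+N_\Omega)$, where $\xi\sim\calN(0,I)$, $N_\Omega\sim\calN(0,\Omega)$ and $N_Y$ are independent. Its least value is the conditional covariance $I+A(I+B^T\Omega^{-1}B)^{-1}A^T$, whose determinant is the ratio in (\ref{delta}). $\Box$

\subsection{The Converse Part of Theorem 4}

The wiretapper imitates the main channel and then runs the legitimate decoder. This is a quantitative form of the familiar argument against secrecy when the main channel is the degraded one.

Define good pairs as in Subsection 4.3, and pass to a subsequence attaining $\limsup(-\frac1n\ln P_c)$. The measures
\[
\nu_n(\cdot)=\Pr\{(W,\bX)\text{ is good},\ \bX\bX^T/n\in\cdot\}
\]
have mass at least $\gamma$ on the compact set $\calS$. Pass to a weakly convergent subsequence, and let $S$ be a point in the support of the limit. The $\nu_n$--measure of each neighborhood of $S$ is then bounded away from zero for large $n$.

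Fix a feasible pair $(K,\Sigma)$. The wiretapper adds independent $\calN(0,\Sigma-KK^T)$ noise to each $KZ_i$. This produces the channel $\tilde P(\cdot|x)=\calN(KG_Zx,\Sigma)$. Under $P_{Y|X}^n(\cdot|\bx)$, the log--likelihood ratio of $P_{Y|X}^n$ to $\tilde P^n$ has mean $n\Delta(\bx\bx^T/n;K,\Sigma)$. Its variance is $O(n)$, uniformly over admissible inputs. By Chebyshev's inequality, for large $n$ every good pair satisfies
\[
\tilde P^n(\calD_w|\bx)\ge\frac\gamma2\exp\{-n\Delta(\bx\bx^T/n;K,\Sigma)-n^{2/3}\}.
\]
Considering arbitrarily small neighborhoods of $S$, we see that this decoder succeeds with exponent at most $\Delta(S;K,\Sigma)$. By Lemma 3, the exponent of $P_c$ is at most $\delta(S)$.

Finally, take $K=0$ and $\Sigma=I+AA^T$, for which $\Delta=C(S)$. The imitation is now independent of the message, so it succeeds with probability at most $1/M$. Hence $R\le C(S)$. $\Box$

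\subsection{The Direct Part of Theorem 4}

It suffices to treat matrices $S$ with $C(S)>R$ and $(1+\epsilon)S\in\calS$ for some $\epsilon>0$. Indeed, we may mix the maximizer with a small amount of a capacity--achieving matrix and then scale it down slightly. The loss is arbitrarily small because $\delta$ is concave and non--negative.

Fix such an $S$ and any $\Omega\succ0$. Put
\[
J_0=I+A^TA,\qquad\Phi=B^T\Omega^{-1}B,\qquad
\delta_\Omega=\frac12\ln\frac{\det(J_0+\Phi)}{\det(I+\Phi)}-\frac12\tr\Omega.
\]
We show that $E^*(R)\ge\min\{R,\delta_\Omega\}$.

\medskip\noindent{\it Choice of the layers.}
Choose $V$ with $V^TJ_0V=I$ and $V^T\Phi V=\operatorname{diag}(\phi_1,\ldots,\phi_m)$, where $0\le\phi_1\le\cdots\le\phi_m$. By the QR decomposition, $O^TV$ is upper triangular for some orthogonal $O$. Replace the square root $S^{1/2}$ by $S^{1/2}O$ in the definitions of $A$ and $B$. We may then assume that $V$ is upper triangular. The input is $X=S^{1/2}O\xi$ with $\xi\sim\calN(0,I)$. Write $\xi_{>j}=(\xi_{j+1},\ldots,\xi_m)$, and let $|J|_j$ be the $j$--th leading principal minor of a matrix $J$, with $|J|_0=1$.

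\begin{lemma}
For every $J\succ0$,
\[
\ln\frac{\det(J_0+\Phi)}{\det(J+\Phi)}\le\max_{0\le j\le m}\ln\frac{|J_0|_j}{|J|_j}.
\]
\end{lemma}

\noindent{\it Proof.}
Congruence by the upper triangular matrix $V$ preserves all these ratios. So we may take $J_0=I$ and $\Phi=\operatorname{diag}(\phi_i)$. The pivot $s_i(J)=|J|_i/|J|_{i-1}$ is the minimum of $v^TJv$ over vectors with $v_i=1$ and $v_l=0$ for $l>i$. Therefore $s_i(J+\Phi)\ge s_i(J)+\phi_i$. Let $w_i=1/(1+\phi_i)$, $w_0=1$ and $w_{m+1}=0$. By concavity of the logarithm and summation by parts,
\[
\ln\frac{\det(J+\Phi)}{\det(I+\Phi)}\ge\sum_{i=1}^m\ln\frac{s_i(J)+\phi_i}{1+\phi_i}
\ge\sum_{i=1}^mw_i\ln s_i(J)=\sum_{j=0}^m(w_j-w_{j+1})\ln|J|_j.
\]
The weights in the last sum are non--negative and add up to one, so that sum is at least $\min_j\ln|J|_j$. $\Box$

\medskip
Consider a Gaussian test channel $Q=(B_Q,\Sigma_Q)$, given by $Z=B_Q\xi+N_Q$ with $N_Q\sim\calN(0,\Sigma_Q)$ and $\Sigma_Q\succ0$. With $\|\cdot\|$ denoting the Frobenius norm, its cost is
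\[
D(Q)=\tfrac12\big[\|B_Q-B\|^2+\tr\Sigma_Q-\ln\det\Sigma_Q-m_Z\big].
\]
Let $J_Q=I+B_Q^T\Sigma_Q^{-1}B_Q$, and let $Z_\Omega=B\xi+N_\Omega$ with independent noise. The differential entropy of $Z$ given $Z_\Omega$ is at most that of $Z-Z_\Omega$. Using also $\ln\det\Gamma\le\tr\Gamma-m_Z$ for $\Gamma\succ0$, we get
\begin{align*}
\frac12\ln\frac{\det(J_Q+\Phi)}{\det(I+\Phi)}=I_Q(\xi;Z|Z_\Omega)
&\le\frac12\ln\frac{\det[(B_Q-B)(B_Q-B)^T+\Sigma_Q+\Omega]}{\det\Sigma_Q}\\
&\le D(Q)+\tfrac12\tr\Omega.
\end{align*}
Moreover, $I(\xi;Y|\xi_{>j})=\frac12\ln|J_0|_j$ and $I_Q(\xi;Z|\xi_{>j})=\frac12\ln|J_Q|_j$. So Lemma 4 shows that every Gaussian test channel satisfies
\begin{equation}\label{key}
D(Q)+\max_{0\le j\le m}\big[I(\xi;Y|\xi_{>j})-I_Q(\xi;Z|\xi_{>j})\big]\ge\delta_\Omega.
\end{equation}

\medskip\noindent{\it The code.}
Fix $\eta>0$ with $C(S)-m\eta>R$. For each coordinate $\xi_i$, draw a codebook of
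\[
N_i=\big\lceil\exp\{n[I(\xi_i;Y|\xi_{>i})-\eta]\}\big\rceil
\]
words with independent standard Gaussian entries. A tuple of indices determines an $m\times n$ matrix $\bxi$. By the usual random coding argument, successive decoding in the order $m,m-1,\ldots,1$ has vanishing average error probability. The expected fraction of tuples with $\|\bxi\bxi^T/n-I\|>n^{-1/3}$ also vanishes. Fix codebooks for which both quantities tend to zero, and discard those tuples.

For large $n$, at least half of the tuples remain. There are more than $e^{nR}$ of them, and they all satisfy the input constraint. Let the message be uniform on these tuples. Then $P_e\to0$.

\medskip\noindent{\it The wiretapper.}
The role of the conditional type is played by the least--squares fit $\hat Q=(\hat B,\hat\Sigma)$, where
\[
\hat B=\bz\bxi^T(\bxi\bxi^T)^{-1},\qquad\hat\Sigma=\tfrac1n(\bz-\hat B\bxi)(\bz-\hat B\bxi)^T.
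\]
We first confine it to the compact set
\[
\calK=\{Q:\ \|B_Q-B\|^2+\tr\Sigma_Q\le c,\ \det\Sigma_Q\ge1/c\}.
\]
For large $n$, we have $\|\hat B-B\|^2+\tr\hat\Sigma\le2\|\bz-B\bxi\|^2/n$, and the last squared norm is chi--square with $nm_Z$ degrees of freedom. The matrix $n\hat\Sigma$ is standard Wishart, so its determinant is a product of independent chi--square variables with $n-m,\ldots,n-m-m_Z+1$ degrees of freedom. By Chernoff's bound, a large enough constant $c$ gives $\Pr\{\hat Q\notin\calK\}\le e^{-n\delta_\Omega}$ for all large $n$.

For $Q\in\calK$, let $q_j^Q(\bz|\bxi_{>j})$ be the $n$--fold product of the conditional density of $Z$ given $\xi_{>j}$ under $Q$. Let $P(\bz|\bxi)$ be the true channel density. The quantity
\[
\frac1n\ln\frac{P(\bz|\bxi)}{q_j^Q(\bz|\bxi_{>j})}
\]
depends on the data only through their empirical second moments. It is therefore a continuous function of $(Q,\hat Q,\bxi\bxi^T/n)$, and this function does not depend on $n$. At $\hat Q=Q$ and $\bxi\bxi^T/n=I$, it equals $I_Q(\xi;Z|\xi_{>j})-D(Q)$. By uniform continuity, we can partition $\calK$ into a fixed finite number of cells, each with a representative $Q$, so that for large $n$, all $j$, and all $\hat Q$ in the cell,
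\[
P(\bz|\bxi)\le q_j^Q(\bz|\bxi_{>j})\exp\{-n[D(Q)-I_Q(\xi;Z|\xi_{>j})-\eta]\}.
\]

Fix the indices of codebooks $j+1,\ldots,m$. The wiretapper's decision regions for the various values of the other indices are disjoint, so their $q_j^Q$--probabilities sum to at most one. Averaging over the retained tuples gives
\begin{align*}
\Pr\{\text{correct decoding},\ \hat Q\in\text{cell}\}
&\le\frac{2}{N_1\cdots N_j}\exp\{-n[D(Q)-I_Q(\xi;Z|\xi_{>j})-\eta]\}\\
&\le2\exp\{-n[D(Q)+I(\xi;Y|\xi_{>j})-I_Q(\xi;Z|\xi_{>j})-(m+1)\eta]\}.
\end{align*}
Choose the best $j$ in each cell, use (\ref{key}), and sum over the cells. The probability of guessing the tuple has exponent at least $\delta_\Omega-(m+1)\eta$. Lemma 1 reduces the rate to $R$. Letting $\eta\to0$ and taking the supremum over $\Omega$ and $S$ completes the proof of Theorem 4. $\Box$

\end{document}
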